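\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\proofpart}[1]{\noindent\textup{(#1)}\enspace}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}\enspace}

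\title[Surfaces of every genus]{Spheres and surfaces of every genus as self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed connected surface can be immersed in $\C^2$ as a
self-shrinker for the Hamiltonian gradient flow of volume if and only if
its Euler characteristic is even. This proves the conjecture of Chen and
Warren that self-shrinkers exist in every genus. Each of these surfaces,
orientable or not, carries infinitely many noncongruent self-shrinkers that
are not multiple covers. We also show that, for every $n\geq2$, the Whitney
sphere is one of infinitely many self-shrinking spheres in $\C^n$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine which closed surfaces occur as self-shrinkers
for the Hamiltonian gradient flow of volume in $\C^2$, and we show that each
of them occurs infinitely often. We also find new self-shrinking spheres in
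all dimensions $n\geq2$. The flow, studied by Chen and Warren in
\cite{CWflow}, moves a Lagrangian immersion $F\colon M^n\to\C^n$ by
\begin{equation}\label{eq:flow}
\partial_tF=J\nabla_g\divg_g(JH).
\end{equation}
Here $J$ is multiplication by $i$, $g$ is the induced metric, and
$H=J\nabla_g\theta$ is the mean curvature, with $\theta$ the locally defined
Lagrangian angle. We call $F$ a \emph{self-shrinker} with constant $c>0$ when
\[
J\nabla_g\divg_g(JH)=-cF^\perp .
\]

For $n=1$, \eqref{eq:flow} is curve diffusion. Its closed self-shrinkers
include the Bernoulli lemniscate \cite{Edwards} and the epicyclic curves of
Andrews and Wheeler \cite{AW}. Chen and Warren \cite{CW} proved that the
Whitney sphere is a self-shrinker in every dimension, and they found explicit
self-shrinking tori in $\C^2$. They conjectured that closed orientable
examples exist in $\C^2$ in every genus \cite[Conjecture~1]{CW}. We know of no
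earlier example in the literature with negative Euler characteristic, and of
no sphere of dimension $n\geq2$ other than Whitney's.

An immersion is \emph{primitive} if it does not factor through a covering of
degree greater than one. Two immersions are \emph{congruent} if they differ
by a unitary map, a translation, a dilation and a reparametrization.

\begin{theorem}\label{thm:main}
A closed connected surface $M$, orientable or not, admits a self-shrinker
$F\colon M\to\C^2$ for \eqref{eq:flow} if and only if $\chi(M)$ is even. In
that case it admits infinitely many pairwise noncongruent primitive
self-shrinkers.
\end{theorem}

The parity condition is the classical obstruction to a Lagrangian immersion,
so the shrinker equation places no further restriction on $M$. The orientable
case contains the conjecture.

\begin{corollary}[The Chen--Warren conjecture]
The closed orientable surface of any genus admits a Lagrangian immersion into
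$\C^2$ that is a self-shrinker for \eqref{eq:flow}.
\end{corollary}

Theorem~\ref{thm:main} follows from the next two results. The first is proved
by shooting from a plane, in the spirit of the work of Drugan and Kleene
\cite{DK} on mean curvature flow.

\begin{theorem}\label{thm:spheres}
For every $n\geq2$, there is a sequence of primitive $O(n)$-equivariant
self-shrinkers $\Sph^n\to\C^n$ with $c=4$ whose volumes tend to infinity.
\end{theorem}

\begin{theorem}\label{thm:surfaces}
Each of the following surfaces admits a sequence of primitive self-shrinkers
in $\C^2$ with $c=4$ whose areas tend to infinity:
\begin{enumerate}
\item the torus and the Klein bottle;
\item for every $N\geq1$, the orientable and the nonorientable closed
connected surface with $\chi=-2N$.
\end{enumerate}
\end{theorem}

The surfaces in part~(ii) consist of one long torus and $N$ Whitney spheres,
each joined to the torus by two small necks. The centre of each neck is
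modelled on a Lawlor neck \cite{Lawlor}, as in connected sums of special
Lagrangians \cite{Lee}. Here the two sheets need not have the same Lagrangian
angle, because $\theta$ can vary linearly along a conformally long cylinder.
The slope of $\theta$ acts on the torus as a point force. A force of size
$1/q$ turns a torus of length $q$ through a definite angle, and we use this
angle to close the surface without changing its topology.

Long periodic pieces were used to solve closing problems for constant mean
curvature surfaces by Kapouleas \cite{Kapouleas} and by Jleli and Pacard
\cite{JP}. Closing by reflections is used for curve diffusion in \cite{AW}.
On the necks we use the first-order description of conformal Lagrangian
immersions of H\'elein and Romon \cite{HR}.

Section~\ref{sec:rot} proves Theorems~\ref{thm:spheres} and
\ref{thm:surfaces}(i) and develops the linear theory of the building blocks.
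Section~\ref{sec:necks} constructs the necks and proves
Theorems~\ref{thm:surfaces}(ii) and \ref{thm:main}.

\section{Rotational self-shrinkers and their deformations}\label{sec:rot}

By a \emph{Legendrian immersion} we mean a pair
$\Lambda=(F,\varphi)\colon M\to\C^n\times\R$ in which $F$ is an immersion and
$d\varphi=\ip{JF}{dF}$. We put
\[
x=\tfrac12|F|^2,\qquad \cS(\Lambda)=\tfrac14\Delta_g\theta+\varphi .
\]

\begin{lemma}[Shrinker criterion, {\cite[Lemma~1]{CW}}]\label{lem:criterion}
A Lagrangian immersion $F$ is a self-shrinker with $c=4$ if and only if it has
a Legendrian lift $\Lambda$ with $\cS(\Lambda)=0$.
\end{lemma}

This lift is determined locally by $F$. Hence $F$ is primitive if some point
has exactly one preimage under $\Lambda$. Unitary maps, acting on the first
factor, preserve $\cS$. The reflection $R(z,\varphi)=(\bar z,-\varphi)$
changes its sign.

Let $(x(\sigma),y(\sigma))$ be a curve in the half-plane $x>0$ with
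$x'=\cos\beta$ and $y'=\sin\beta$, and let $\alpha'=y'/(2x)$. Then
\begin{equation}\label{eq:ansatz}
\Lambda(\sigma,u)=\bigl(\sqrt{2x}\,e^{i\alpha}u,\;y\bigr),
\qquad u\in\Sph^{n-1}\subset\R^n,
\end{equation}
is Legendrian, with $g=d\sigma^2/(2x)+2x\,g_{\Sph^{n-1}}$ and
$\theta=n\alpha+\beta$. With $\kappa=x\theta'$ and $\nu=n/2-1$, the equation
$\cS=0$ becomes
\begin{equation}\label{eq:ode}
x\beta'=\kappa-\frac n2\sin\beta,\qquad (x^\nu\kappa)'=-2x^\nu y .
\end{equation}

\subsection{Self-shrinking spheres}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
We start from $(x,y,\beta,\kappa)=(0,y_0,0,0)$ with $y_0>0$ small. In terms of
the variable $x$ and $p=\sin\beta$, this problem reads
\[
p(x)=\int_0^1t^\nu\kappa(tx)\,dt,\quad
\kappa(x)=-2x\int_0^1\frac{t^\nu y(tx)\,dt}{\sqrt{1-p(tx)^2}},\quad
y(x)=y_0+x\int_0^1\frac{p(tx)\,dt}{\sqrt{1-p(tx)^2}} .
\]
It is a contraction for bounded holomorphic $(y,\kappa)$ on a small disc, so
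the solution is analytic in $(x,y_0)$. Then $\alpha$ is analytic in $x$, and
$F(\xi)=e^{i\alpha(|\xi|^2/2)}\xi$, $\xi\in\R^n$, is a smooth immersion near
the pole. The solution continues as long as $x>0$.

Let $\sigma_1\in(0,\infty]$ be the \emph{exit time}, the first time at which
$|\beta|=\pi/2$. As $y_0\to0$ the solution tends locally to the ray $y=0$, so
$\sup_{\sigma<\sigma_1}x\to\infty$. Suppose that $\sigma_1<\infty$ and
$y(\sigma_1)=0$. By uniqueness for \eqref{eq:ode}, the curve then continues as
its own reflection in the $x$-axis and generates a self-shrinking sphere. The
point $(0,y_0)$ has one preimage under $\Lambda$, and the volume, a fixed
multiple of $\int x^\nu d\sigma$, is large when $y_0$ is small. It therefore
suffices to find such values of $y_0$ arbitrarily close to $0$.

\step{Step 1: zeros of $y$}
Suppose that $y>0$, $\beta=0$ and $\kappa\leq0$ at some time, as holds
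initially. Before the exit time, \eqref{eq:ode} gives $\kappa<0$ and $\beta<0$
up to and including the next zero of $y$. After that, $y$ decreases until the
next zero of $\beta$, where $y<0$ and $\kappa\geq0$. The argument now repeats
with opposite signs. Thus all zeros of $y$ in $(0,\sigma_1)$ are simple.

Their number tends to infinity as $y_0\to0$. To see this, note that $y/y_0$
converges locally to a solution of the linearized system
\[
y'=-x^{-\nu-1}P,\qquad P''=2x^\nu y,\qquad x=\sigma,
\]
which has the same sign pattern. Start from $y>0$, $P=0$, $P'\geq0$. If $y$
stayed positive, then $P$ would increase and
$y(x)\geq y(x)-y(2x)\geq2^{-\nu-1}x^{-\nu}P(x)$. Hence $P''\geq2^{-\nu}P$, so
$P$ would grow exponentially and $y\to-\infty$, which is absurd. After the
zero of $y$, the function $y$ is negative and decreasing while $P>0$, so $P$
returns to zero. The linearized solution therefore changes sign infinitely
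often.

\step{Step 2: the exit time is finite for small $y_0$}
Assume that $|\beta|<\pi/2$ for all time. Consider an interval
$[\sigma_0,\sigma_0+\lambda]$ with $\lambda=x(\sigma_0)^{1/3}$ large. On it, put
$t=(\sigma-\sigma_0)/\lambda$, $K=\kappa/\lambda^2$, $Y=y/\lambda$ and
$S=\sup(|\beta|+|K|+|Y|)>0$. Up to errors $O(\lambda^{-2}S)$,
\[
\dot\beta=K,\qquad \dot K=-2Y,\qquad \dot Y=\sin\beta .
\]
Thus $\beta$ differs from the polynomial $\beta(0)+K(0)t-Y(0)t^2$ by
$O(\int_0^1|\beta|\,dt+\lambda^{-2}S)$. It follows that
$S^2\leq C\int_0^1\beta^2dt\leq C'$. The function
$V=\frac12\kappa^2+2x\beta y$ satisfies $|V|\leq C\lambda^4S^2$ and
\[
V'=2x\beta\sin\beta+y(2\beta\cos\beta-n\sin\beta)-\nu\kappa^2x^{-1}\cos\beta .
\]
The first term has integral at least $\lambda^4S^2/C$, and the others
contribute $O(\lambda^2S^2)$. Therefore
\[
V(\sigma_0+\lambda)-V(\sigma_0)>|V(\sigma_0)|/C,\qquad |V|\leq Cx^{4/3}.
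\]
By Step~1 we may take for $\sigma_0$ a zero of $y$, where $V\geq0$. Along
consecutive intervals of this kind, $V$ then grows geometrically while $x$
grows at most polynomially. This is a contradiction.

\step{Step 3: tangential exits}
Suppose that $\beta'(\sigma_1)=0$ and $y(\sigma_1)\neq0$, and by symmetry that
$\beta(\sigma_1)=-\pi/2$. We claim that, if $x_1=x(\sigma_1)$ is large, then
$\beta$ later crosses $\pi/2$ transversally before $y$ vanishes again. From
\eqref{eq:ode},
\[
(x^n\beta')'=-x^{n-1}\Bigl(2y+\frac{n\nu}{2x}\sin\beta\cos\beta\Bigr).
\]
So $y_1=y(\sigma_1)<0$, and afterwards $\beta$ increases and $y$ decreases as
long as $\beta<0$. Rescale $\sigma-\sigma_1$ by
$\lambda=\min\{x_1^{1/3},(x_1/|y_1|)^{1/2}\}$ and put $Y=-\lambda^2y/x_1$. Any
sequence of such solutions with $x_1\to\infty$ subconverges to a solution of
\[
\ddot\beta=2Y,\qquad\dot Y=-\gamma\sin\beta,\qquad
\beta(0)=-\pi/2,\quad\dot\beta(0)=0,
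\]
where $\gamma,Y(0)\geq0$ and $\max\{\gamma,Y(0)\}=1$. (This is the equation of
translators for curve diffusion; see \cite{OW}.) In the limit, $Y>0$ for small
positive times, and $\dot\beta$ is positive and increasing while $Y>0$. Hence
\[
Y=Y(0)-\gamma\int_{-\pi/2}^{\beta}\frac{\sin\beta}{\dot\beta}\,d\beta
\]
stays positive up to and including the time at which $\beta=\pi/2$. The claim
follows.

\step{Step 4: conclusion}
Suppose that $y(\sigma_1)\neq0$ for all small $y_0$. By Steps~2 and~3 there is
$\sigma_2\geq\sigma_1$ such that $|\beta|$ crosses $\pi/2$ transversally at
$\sigma_2$ and $y\neq0$ on $[\sigma_1,\sigma_2]$. Nearby solutions exit in a
small neighbourhood of this interval. The number of zeros of $y$ before the
exit time is therefore finite and locally constant in $y_0$. This contradicts
Step~1.
\end{proof}

\subsection{The linearized equation and the Whitney sphere}

From now on we work in $\C^2$. Let $\Lambda=(F,\varphi)$ be Legendrian, with
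cubic form $h_{ijk}=\ip{F_{ij}}{JF_k}$. For a small covector $\xi_1$ at a point
$\xi_0\in M$, let $V$ be the small tangent vector with
$V^\flat-\frac12h(V,V,\cdot)=\xi_1$, and set
\begin{equation}\label{eq:chart}
\mathcal W(\xi_0,\xi_1,\xi_2)
=\bigl(F(\xi_0)+JV,\ \varphi(\xi_0)+\ip{F(\xi_0)}V-2\xi_2\bigr).
\end{equation}
This map pulls back $d\varphi-\ip{Jz}{dz}$ to $-2(d\xi_2-\xi_1\,d\xi_0)$.
Nearby Legendrians are thus the graphs $\Lambda^f=\mathcal W(\cdot,df,f)$, and
$\cS(\Lambda^f)$ is a quasilinear elliptic expression of fourth order in $f$.
The construction commutes with unitary maps, and
$R(\Lambda^f)=(R\Lambda)^{-f}$.

A Legendrian variation $(\dot F,\dot\varphi)$ has the \emph{potential}
$f=\frac12(\langle JF,\dot F\rangle-\dot\varphi)$, and
$\dot F^\perp=J\nabla f$. For a normal variation,
\[
\dot\theta=\Delta f,\qquad \dot g=-2h(\nabla f,\cdot,\cdot),\qquad
\dot\varphi=\ip{\nabla x}{\nabla f}-2f .
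\]
So when $\cS(\Lambda)=0$, every variation with potential $f$ has
$\dot\cS=\cL f$, where
\begin{equation}\label{eq:L}
\cL f=\tfrac14\Delta^2f+\tfrac12\divg h(\nabla f,\nabla\theta,\cdot)
-\tfrac14\ip{\nabla\theta}{\nabla\ip{\nabla\theta}{\nabla f}}
+\ip{\nabla x}{\nabla f}-2f .
\end{equation}

The circles $(x,y)=(b+\cos\sigma,\sin\sigma)$ solve \eqref{eq:ode}, with
$\kappa=2x-b$. Let $\Lambda_b(\sigma,\tau)$ be the immersion \eqref{eq:ansatz}
for this circle, with $u=(\cos\tau,\sin\tau)$ and phase $\alpha_b$ normalized by
$\alpha_b(0)=0$. Its area form is $d\sigma\,d\tau$. For $b=0$ and
$|\sigma|\leq\pi/2$ we obtain the Whitney sphere, dilated by $\sqrt2$. For
$b>1$ we obtain a cylinder, with
\[
\Lambda_b(\sigma+2\pi,\tau)=e^{2i\omega}\Lambda_b(\sigma,\tau),\qquad
\omega=\omega(b)=\frac\pi2\Bigl(1-\frac b{\sqrt{b^2-1}}\Bigr),\qquad
\omega'>0 .
\]
The equal-weight tori of \cite{CW} correspond to $\omega\in\pi\Z$. With
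$\rho=\diag(1,-1)$, we have
\[
\Lambda_b(-\sigma,\tau)=R\Lambda_b(\sigma,\tau),\qquad
\Lambda_b(\sigma,-\tau)=\rho\Lambda_b(\sigma,\tau).
\]
We keep the second symmetry throughout, so \emph{all functions are even in
$\tau$}. The words odd and even will otherwise refer to $\sigma$.

On $\Lambda_b$ the tensor $h(\nabla\theta,\cdot,\cdot)$ is diagonal, with
eigenvalues $2x\theta'(\theta'-\alpha')$ and $2x\theta'\alpha'$. Hence $\cL$
acts on $f(\sigma)\cos j\tau$ by
\begin{equation}\label{eq:Lj}
\cL_jf=D^2f+x(2x-b)f''+(10x-3b)x'f'-m^2\frac{(2x-b)(x-b)}{x^2}f-2f,
\end{equation}
where $m=j/2$ and $Df=(xf')'-m^2f/x$. Substitution gives
\begin{equation}\label{eq:exact}
\cL_jx=\frac{m^2(m^2-1)}x,\qquad \cL_0\sin\sigma=-4\sin\sigma .
\end{equation}
We write $\cC^k$ for the H\"older space $C^{k,1/2}$.

\begin{lemma}\label{lem:whitney}
On the Whitney sphere $\Lambda_0$, the operator $\cL\colon\cC^6\to\cC^2$ is
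invertible on odd functions.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:whitney}]
The index is zero, so it suffices to show that an odd solution of $\cL f=0$ in
a single mode $j$ vanishes. Put $s=\tan(\sigma/2)$, and regard $(s,\tau)$ as
height and longitude on the round unit sphere, with operators $\Delta_0$ and
$\nabla_0$. Then $D=\frac14(1+s^2)\Delta_0$ and
$d\sigma=(1+x)\,ds=2\,ds/(1+s^2)$. Integration by parts in \eqref{eq:Lj} gives
\begin{align*}
Q(f):=\int f\cL f\,d\sigma\,d\tau
&=\int\bigl[(Df)^2-2x^2f'^2+(6x^2-5-2m^2)f^2\bigr]d\sigma\,d\tau\\
&=\int\Bigl[\frac{1+s^2}8(\Delta_0f)^2-x|\nabla_0f|^2
+(1+x)(6x^2-5)f^2\Bigr]ds\,d\tau .
\end{align*}
For $0\leq x\leq1$ we have $(1+x)(6x^2-5)+6=6x^3+(1-2x)(1-3x)>0$. If
$f=\sum f_l\neq0$ is the expansion in spherical harmonics, it follows that
\[
Q(f)>\sum_l\bigl(\tfrac18\lambda_l^2-\lambda_l-6\bigr)\|f_l\|^2,
\qquad\lambda_l=l(l+1),
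\]
in the round $L^2$ norm. The coefficient is $-15/2$ for $l=2$, zero for $l=3$,
and at least $24$ for $l\geq4$. An odd function of mode $j$ involves only
$l=j+1,j+3,\dots$. This settles $j\geq2$.

For $j=1$, let $Y=s\sqrt{1-s^2}\cos\tau$. The function $e=Y/(1+s^2)$ is a
multiple of $\im F_1$, the potential of a translation, and $\cL e=-e$. Subtract
a multiple of $e$ from $f$ to obtain $v$ with $\int ve\,d\sigma\,d\tau=0$. Then
$Q(v)=0$. Write $v=v_2+\tilde v$, where $v_2$ is a multiple of $Y$ and
$\tilde v$ involves only $l\geq4$. The orthogonality gives
\[
\tfrac14\|v_2\|^2\leq\int\frac{v_2^2\,ds\,d\tau}{(1+s^2)^2}
=-\int v_2\tilde v\Bigl(\frac1{(1+s^2)^2}-\frac58\Bigr)ds\,d\tau
\leq\tfrac38\|v_2\|\,\|\tilde v\| .
\]
Since $\frac{15}2\cdot\frac94<24$, we get $v=0$, and then $f=0$.

For $j=0$, put $v=xf'-x'f$ and $k=xv'=x^2(f''+f)$. Then $\cL_0f=k''+4x'v$. In
the variable $r=\pi/2-\sigma$,
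\[
k_{rr}=4v\cos r,\qquad v_r=-k/\sin r,\qquad k(0)=k_r(0)=0,
\]
and oddness gives $k(\pi/2)=0$. If $v(0)=0$, this Volterra system gives
$v\equiv0$. Then $f$ is a multiple of the even function $x$, so $f=0$.
Otherwise normalize $v(0)=1$, so that $k>0$ for small $r>0$. As long as $k$
stays positive and $r\leq\pi/2$, we have in turn $v\leq1$,
$k\leq4(1-\cos r)\leq4\sin^2r$ and $v\geq4\cos r-3$. Integrating twice,
\[
k\geq4r^2+4\sin^2r-12(1-\cos r)>0,
\]
because $r^2>2(1-\cos r)$ and $\sin^2r\geq1-\cos r$. Hence $k(\pi/2)>0$, a
contradiction.
\end{proof}

\subsection{The periodic cylinders}

For $b>1$, let $\mathsf M_j$ be the $4\times4$ monodromy matrix of $\cL_jf=0$
over $[0,2\pi]$. It is analytic in $b$, and $\det\mathsf M_j=1$ by Liouville's
formula. Its eigenvalues are the \emph{multipliers}. The operator
$\cL_{j,\mu}=e^{-i\mu\sigma}\cL_je^{i\mu\sigma}$ on $2\pi$-periodic functions is
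invertible unless $e^{2\pi i\mu}$ is a multiplier. For $1<b<2$, the profile
circle of $\Lambda_b$ meets that of $\Lambda_0$ at
\[
\sigma_b=\arccos(-b/2)\in(2\pi/3,\pi).
\]

\begin{proposition}\label{prop:floquet}
The following hold for all $b\in(1,2)$ outside a countable set.
\begin{enumerate}
\item For $j=0,2$, the multiplier $1$ has a single Jordan block, of size two.
Apart from these blocks, every multiplier $\lambda$ of every $\cL_j$ is simple,
and $\lambda^k\neq e^{il\omega}$ for all integers $k\geq1$ and $l$.
\item For $j=0,2$, there is an even periodic solution $\psi_j$ of
$\cL_j^*\psi_j=0$ such that
\begin{equation}\label{eq:pole}
\lim_{\mu\to0}(2\pi i\mu)^2\cL_{j,\mu}^{-1}r=x\int_0^{2\pi}r\psi_j\,d\sigma
\end{equation}
for periodic $r$. Moreover, $\psi_0(\sigma_b)+2\psi_2(\sigma_b)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:floquet}]
We compute as $b\to\infty$ and then use analyticity in $b$. Fix $j$, and put
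$\epsilon=1/b$ and $X=\epsilon x=1+\epsilon\cos\sigma$.

\proofpart{i}
The operator $L=\epsilon^2\cL_{j,\mu}$ is analytic near $(\mu,\epsilon)=(0,0)$.
With $e_n=e^{in\sigma}$ and $\xi=n+\mu$, formula \eqref{eq:Lj} gives
\begin{gather*}
Le_n=\xi^2(\xi^2-1)e_n+\epsilon\sum_\pm c_\pm(\xi)e_{n\pm1}+O(\epsilon^2),\\
2c_\pm(\xi)=\xi(\xi\pm1)\bigl(\xi^2+(\xi\pm1)^2\bigr)-3\xi^2\mp7\xi .
\end{gather*}
At $\mu=0$, \eqref{eq:Lj} and \eqref{eq:exact} give more precisely
\begin{equation}\label{eq:mu0}
\begin{gathered}
L1=-2\epsilon^2-2m^2\epsilon^3\cos\sigma+O(\epsilon^4),\qquad
L\sin\sigma=(2m^2-4)\epsilon^2\sin\sigma+O(\epsilon^3),\\
LX=m^2(m^2-1)\epsilon^4\bigl(1-\epsilon\cos\sigma+O(\epsilon^2)\bigr).
\end{gathered}
\end{equation}
Let $\Pi$ be the orthogonal projection to the span of $e_{-1},e_0,e_1$, and let
$\mathcal N(\mu,\epsilon)$ be the Schur complement of $L$ on this span. Write
$O_k$ for terms of order $k$ in $(\mu,\epsilon)$. Then
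$\mathcal Ne=\Pi Le+O_1\|(1-\Pi)Le\|$, so
\[
\mathcal N=\begin{pmatrix}-2\mu&3\epsilon\mu&0\\
2\epsilon&-\mu^2-2\epsilon^2&2\epsilon\\
0&-3\epsilon\mu&2\mu\end{pmatrix}
\]
up to errors $O_2$ in the outer columns and $O_3$ in the middle column. At
$\mu=0$ the matrix splits into odd and even blocks. By \eqref{eq:mu0}, their
determinants are $(2m^2-4)\epsilon^2+O(\epsilon^3)$ and
$2m^2(m^4-1)\epsilon^6+O(\epsilon^7)$. The symmetry $\sigma\mapsto-\sigma$ makes
$\det\mathcal N$ even in $\mu$. Therefore
\[
\det\mathcal N=4\mu^2(\mu^2-4\epsilon^2+O_3)+16d_j^2\epsilon^8+O(\epsilon^9),
\qquad 4d_j^2=m^2(m^4-1)(m^2-2).
\]
There are always zeros $\mu=\pm2\epsilon+O(\epsilon^2)$. For $j\neq0,2$ we have
$d_j\neq0$, and there are two further zeros $\mu=\pm d_j\epsilon^3+O(\epsilon^4)$.
For $j=0,2$, the function $x$ is a periodic solution. Since
$\det\mathsf M_j=1$, the multiplier $1$ is then double for large $b$, and by
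analyticity at least double for all $b>1$.

Let $\mathsf p_j$ be the characteristic polynomial of $\mathsf M_j$, divided by
$(\lambda-1)^2$ if $j=0,2$. Its roots are simple for large $b$. Since
$\omega\sim-\pi\epsilon^2/4$, while the exponents have exact order $\epsilon$ or
$\epsilon^3$, a given relation $\lambda^k=e^{il\omega}$ fails for large $b$. So
the discriminant of $\mathsf p_j$ and its resultants with
$\lambda^k-e^{il\omega}$ are nonzero analytic functions of $b>1$. We discard
their zeros. It remains to see that the double multiplier has a Jordan block,
which we do in part~(ii).

\proofpart{ii}
Let $j\in\{0,2\}$ and $\mathsf p_j(1)\neq0$. Variation of constants expresses
$\cL_{j,\mu}^{-1}$ through $(e^{2\pi i\mu}-\mathsf M_j)^{-1}$, so the limit in
\eqref{eq:pole} exists. It is zero if the multiplier $1$ is semisimple, and
otherwise its range is spanned by $x$. This defines $\psi_j$. The limit
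annihilates the range of $\cL_j$ and commutes with $\sigma\mapsto-\sigma$, so
$\psi_j$ is an even periodic solution of the adjoint equation. By Cramer's rule,
$\mathsf p_j(1)\psi_j$ is analytic in $b>1$.

The equation extends $\psi_j$ holomorphically to the strip
$|\im\sigma|<\operatorname{arccosh}b$, on which $x\neq0$. Thus $\psi_j$ is a
holomorphic function of $\cos\sigma$ on an ellipse containing $(-b,b)$. Its
value at $\cos\sigma=-b/2$ is therefore meromorphic in $b\in(1,\infty)$. We
claim that this value is
\begin{equation}\label{eq:psi-value}
\pi(2-m^2)\epsilon^3\bigl(U_*+o(1)\bigr)\qquad\text{as }\epsilon\to0,
\end{equation}
with $U_*\neq0$ independent of $j$. Then $\psi_0$, $\psi_2$ and
$\psi_0+2\psi_2$ are nonzero at $\sigma_b$ for all but countably many $b$, which
completes both parts.

At $\mu=0$, the even block of $\mathcal N$ is singular. Up to $O(\epsilon^2)$,
it sends $1$ to $0$ and $\cos\sigma$ to $2\epsilon$. Hence, up to
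$O(\epsilon^2)$, the matrix
\[
\lim_{\mu\to0}\mu^2\mathcal N^{-1}
=\frac{\operatorname{adj}\mathcal N(0,\epsilon)}{-16\epsilon^2+O(\epsilon^3)}
\]
annihilates $1$ and $\sin\sigma$ and sends $\cos\sigma$ to $(m^2-2)\epsilon/4$.
It follows that
\[
U_\epsilon:=\frac{\psi_j}{\pi(2-m^2)\epsilon^3}
=\epsilon\cos\sigma+O(\epsilon^2)\quad\text{in }L^2(0,2\pi).
\]
Now put $t=\frac\epsilon2e^{i\sigma}$, so that $X=1+t+\epsilon^2/(4t)$. The
function $U_\epsilon$ is holomorphic on the annulus between the two zeros of
$X$, and it is invariant under $t\mapsto\epsilon^2/(4t)$. Its Laurent
coefficients of orders $0$ and $1$ tend to $0$ and $1$. With
$\mathsf d=t\partial_t$, the adjoint equation converges on $0<|t|<1$ to
\begin{equation}\label{eq:limit}
\mathsf d\bigl[X\mathsf d^2(X\mathsf dU)-X(2X-1)\mathsf dU+(6X-2)tU\bigr]=0,
\qquad X=1+t .
\end{equation}
A series $U=-\sum_{n\geq1}v_n(-t)^n$ solves \eqref{eq:limit} exactly when
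\[
(n+1)(n+2)v_{n+2}=2(n^2+n+1)v_{n+1}-(n^2-n+2)v_n,\qquad n\geq0,\quad v_0=0 .
\]
Let $U$ be the solution with $v_1=1$. Then $v_2=1$ and $v_3=2/3$. The
differences $w_n=v_{n+1}-v_n$ satisfy
\[
(n+1)(n+2)w_{n+1}=(n^2-n+2)w_n-2v_{n+1}.
\]
If $n\geq2$ and $|w_2|,\dots,|w_n|\leq1/3$, then $|v_{n+1}|\leq(n+2)/3$. Since
$n^2+n+6\leq(n+1)(n+2)$, also $|w_{n+1}|\leq1/3$. So the series converges for
$|t|<1$, and
\[
-U(-\tfrac12)=\sum_{n\geq1}v_n2^{-n}
\geq1-\frac13\sum_{n\geq2}(n-2)2^{-n}=\frac56 .
\]

Finally, divide $U_\epsilon$ by its maximum modulus on $|t|=3/4$, which is
bounded below by Cauchy's estimate. By the symmetry and the maximum principle,
the quotient is bounded by $1$ on $\epsilon^2/3\leq|t|\leq3/4$. A subsequence
converges on $0<|t|<3/4$, and the differential equation extends the convergence
to $0<|t|<1$. The limit is a nonzero solution of \eqref{eq:limit} which is
holomorphic and zero at $t=0$. It is therefore a nonzero multiple of $U$.
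Comparing coefficients of $t$ gives $U_\epsilon\to U$. The point
$\cos\sigma=-b/2$ corresponds to $t\to-1/2$, so \eqref{eq:psi-value} holds with
$U_*=U(-1/2)$.
\end{proof}

We fix $b_0\in(1,2)$ as in Proposition~\ref{prop:floquet}, with
$\omega(b_0)/\pi$ irrational. The proof shows that the two Jordan blocks and the
functions $\psi_j$ persist, analytically in $b$, for $b$ near $b_0$. We put
\[
\psi=\frac1{2\pi}\bigl(\psi_0+2\psi_2\cos2\tau\bigr),
\qquad\text{so that}\qquad \cL^*\psi=0,\quad\psi(\sigma_b,0)\neq0 .
\]

\subsection{Twisted cylinders, tori and Klein bottles}

For $A\in\R^2$, write $e^{iA}=\diag(e^{iA^1},e^{iA^2})$, and identify a real
number $a$ with $(a,a)$. Let $I=\frac12(|z_1|^2,|z_2|^2)$, so that $x=I_1+I_2$.
For any smooth function $K(I)$, the map
\[
\Phi_K(z,\varphi)=\bigl(e^{i\nabla K}z,\ \varphi+2(I\cdot\nabla K-K)\bigr)
\]
preserves the contact form, and the variation $t\mapsto\Phi_{tK}$ has potential
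$K$.

Let $Z_l=[l\pi,(l+1)\pi]\times\Sph^1$. Fix a smooth function $\chi_0$ equal to
$1$ on $(-\infty,0]$ and to $0$ on $[1/2,\infty)$. Given $A=(A_0,\dots,A_q)$ with
$A_l\in\R^2$ and $A_0=0$, define on $Z_l$
\[
K_A=A_l\cdot I+\chi_0\bigl((-1)^l(x-b)\bigr)(A_{l+1}-A_l)\cdot I,\qquad
\Lambda_{b,A}=\Phi_{K_A}\circ\Lambda_b .
\]
This is a smooth Legendrian immersion of $[0,\pi q]\times\Sph^1$. It equals
$e^{iA_l}\Lambda_b$ near $\sigma=l\pi$ and on the second half of $Z_{l-1}$. If
$f$ is odd and $2\pi q$-periodic, then $\Lambda_{b,A}^f$ continues across its two
ends by the reflections $R$ and $e^{2i(q\omega+A_q)}R$. In particular,
$\cS(\Lambda_{b,A}^f)$ extends to an odd $2\pi q$-periodic function.

By unitary invariance, the restriction of $\cS(\Lambda_{b,A}^f)$ to $Z_l$ is a
smooth function of $f$ and $A_{l+1}-A_l$ alone. This function depends on $l$
only through its parity. Since $\cL(A_l\cdot I)=0$, the linearization is
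$\cL(f+K_A)$.

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}\textup{(i)}]
If $k$ is the least positive integer with $e^{2ik\omega(b)}=\pm1$, then
$\Lambda_b$ descends to a Legendrian embedding of a torus of area $4\pi^2k$.
Arbitrarily large $k$ occur, which settles the torus.

By Proposition~\ref{prop:floquet}(i), the $2\pi$-periodic kernel of $\cL$ on
$\Lambda_{b_0}$ is spanned by $x$ and $x\cos2\tau$. Hence $\cL$ is invertible on
odd periodic functions. Take $q=1$ and $A_1=B$. For every small $B\in\R^2$, the
implicit function theorem and reflection give a solution $\Lambda$ of $\cS=0$ on
$\R\times\Sph^1$ with
\[
\Lambda(\sigma+2\pi,\tau)=e^{2i(\omega+B)}\Lambda(\sigma,\tau).
\]
For large $k$, choose $B=O(1/k)$ with $e^{2ik(\omega+B)}=\rho$. Then
$\Lambda(\sigma+2\pi k,-\tau)=\Lambda(\sigma,\tau)$, so $\Lambda$ descends to a
Klein bottle. After factoring out a covering of maximal degree, we obtain a
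primitive self-shrinker. Its domain is nonorientable with $\chi=0$, so it is
again a Klein bottle.

As $k\to\infty$, these solutions converge locally smoothly to $\Lambda_{b_0}$,
which is injective because $\omega(b_0)/\pi$ is irrational. They are therefore
injective on larger and larger compact sets, and the areas of the primitive
quotients tend to infinity.
\end{proof}

For part~(ii) we need estimates that are uniform in the length. For odd
$2\pi q$-periodic $f$ and $r$, put
\[
\|(f,A)\|=\max_{0\leq l<q}\bigl(\|f\|_{\cC^6(Z_l)}+|A_{l+1}-A_l|\bigr),\qquad
\|r\|=\sum_{0\leq l<q}\|r\|_{\cC^2(Z_l)} .
\]

\begin{lemma}[Long cylinders]\label{lem:long}
Fix $N\geq1$. There are constants $c_0,C>0$, a sequence of integers
$q\to\infty$, and numbers $b=b_q$ with
\[
q(b_q-b_0)\to0,\qquad e^{iq\omega(b_q)}=e^{i\pi/N},
\]
such that the following holds. For $q\|r\|\leq c_0$, the equation
$\cS(\Lambda_{b,A}^f)=r$ has a solution $(f,A)$ with $A_q=0$, which is
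$C$-Lipschitz in $r$ and vanishes for $r=0$. If $r|_{[0,\pi q]\times\Sph^1}$ is
supported in $Z_{2k}$, then
\begin{equation}\label{eq:response}
A^1_{2k+1}=-\frac{k(q-2k)}q\int_{Z_{2k}}r\psi\,d\sigma\,d\tau
+O\bigl(\|r\|+q^2\|r\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
We first solve $\cL u=r$. By G\aa rding's inequality there is $j_0>2$ such that
$\cL$, and its conjugates by $\exp\sqrt{1+(\sigma-\sigma_0)^2}$, are uniformly
coercive on the functions in $H^2(\R\times\Sph^1)$ with modes $j\geq j_0$. On
these modes, a source supported near one strip has an exponentially decaying
solution. A partition of unity and Schauder estimates then give a periodic
solution with $\sup_l\|u\|_{\cC^6(Z_l)}\leq C\|r\|$.

Let $\lambda_1,\dots,\lambda_d$ be the simple multipliers of modulus one at
$b_0$ for the modes $j<j_0$. Let $G$ be the closed subgroup of the
$(d+1)$-torus generated by $(e^{i\omega(b_0)},\lambda_1,\dots,\lambda_d)$. It
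maps onto the first circle. No other coordinate is trivial on the identity
component of the kernel. Otherwise a power of that coordinate would be a
character of the first circle, contrary to Proposition~\ref{prop:floquet}(i).
So $G$ contains a point with first coordinate $e^{i\pi/N}$ and no other
coordinate equal to $1$. Choose $q\to\infty$ so that the $q$th powers of the
generator tend to this point. Since $\omega'>0$, we can then choose $b_q$ as
stated. As $q(b_q-b_0)\to0$, the simple multipliers at $b_q$ with $j<j_0$
satisfy
\begin{equation}\label{eq:nonres}
|1-\lambda^q|\geq C^{-1}\max\{1,|\lambda|^q\}.
\end{equation}

For a mode $j<j_0$, the Cauchy data of $u$ at $\sigma=2\pi n$ must solve
\[
\mathbf u_{n+1}=\mathsf M_j\mathbf u_n+\mathbf r_n,\qquad n\in\Z/q\Z,
\qquad\text{where }\sum|\mathbf r_n|\leq C\|r\| .
\]
By \eqref{eq:nonres}, the components along simple multipliers have solutions
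bounded by $C\|r\|$. On a Jordan block, with $a_n$ the coefficient of the
solution $x$, the system is
\[
a_{n+1}=a_n+a_n'+s_n,\qquad a'_{n+1}=a'_n+s'_n .
\]
Here $s_n'=\int_{2\pi n}^{2\pi(n+1)}r_j\psi_j\,d\sigma$, where
$r=\sum r_j\cos j\tau$. Indeed, a source with multiplier $\lambda$ produces
$a_0=s_0'/(\lambda-1)^2+s_0/(\lambda-1)$, and we compare this with
\eqref{eq:pole}. Since $r_j$ is odd and $\psi_j$ is even, $\sum s'_n=0$. So the
second equation is solvable, and we fix its free constant by
$\sum(a_n'+s_n)=0$. Then $|a'_n|\leq C\|r\|$, and the first equation is solvable
too. The solution in this mode is unique up to a multiple of $x$. We choose the
odd one, for which $|a_0|\leq C\|r\|$, and we take odd solutions in the other
modes as well.

On $\Lambda_b$ we have
$A_l\cdot I=\frac x2\bigl(A_l^1+A_l^2+(A_l^1-A_l^2)\cos2\tau\bigr)$. Define
$A_l$ by equating this with the modes $0$ and $2$ of $u$ at $\sigma=l\pi$, and
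put $f=u-K_A$. Then $A_0=A_q=0$ and $\|(f,A)\|\leq C\|r\|$.

If $r$ is supported in $Z_{2k}$ and its reflections, then $a'_n$ jumps by $s'_k$
at $n=k$ and jumps back at $n=q-1-k$. Its sum is $O(\|r\|)$. Therefore
\[
a_k=-\frac{k(q-2k)}q\,s_k'+O(\|r\|).
\]
Adding the modes $0$ and $2$ gives \eqref{eq:response} for the linear problem,
with error $O(\|r\|)$.

On a small ball of radius $t$, the remainder
$\cS(\Lambda_{b,A}^f)-\cL(f+K_A)$ has Lipschitz constant at most $Cqt$. The
contraction principle thus solves the nonlinear problem for $q\|r\|\leq c_0$.
The correction to $(f,A)$ has norm $O(q\|r\|^2)$, and so changes each $A_l$ by
$O(q^2\|r\|^2)$.
\end{proof}

\section{Necks and connected sums}\label{sec:necks}

Let $b$ be close to $b_0$ and let $\gamma\in[-1,2]$. All estimates below are
uniform in these parameters. Put
\[
\Lambda^+=\Lambda_b,\qquad
\Lambda^-=e^{i(\phi_b,\phi_b+\gamma)}\Lambda_0,\qquad
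\phi_b=\alpha_b(\sigma_b)-\alpha_0(\pi-\sigma_b).
\]
The points $p^+=(\sigma_b,0)$ and $p^-=(\pi-\sigma_b,0)$ have the same image
$((z,0),\sin\sigma_b)$, where $|z|^2=b$. For a small $\delta>0$, to be fixed, we
use the conformal coordinates
\[
w=\delta^{-1}\Bigl(\int\frac{d\sigma}{2x}+i\tau\Bigr)
\]
centred at $p^\pm$. Let $D^\pm=\{|w|\leq1\}$ and $D=D^+\sqcup D^-$. At $p^\pm$,
the derivatives of $F^\pm/\delta$ with respect to $\re w$ and $\im w$ are
\begin{equation}\label{eq:frames}
(ie^{i\sigma_b}z,0),\ (0,z)\quad\text{on }D^+,\qquad
(ie^{i(\pi-\sigma_b)}z,0),\ (0,e^{i\gamma}z)\quad\text{on }D^- .
\end{equation}
We choose branches of the Lagrangian angles with
\[
\Theta:=\theta^+(p^+)-\theta^-(p^-)=2\sigma_b+\pi-\gamma>0 .
\]
The vectors $v^\pm=\delta^{-1}e^{-i\theta^\pm/2}\partial_{\re w}F^\pm$ at
$p^\pm$ lie in $\C\times0$. Their arguments differ by
$\sigma_b+\gamma/2-3\pi/2\in(-\pi,0)$, so they are independent over $\R$.

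Let $\bj(z_1,z_2)=(-\bar z_2,\bar z_1)$, so that $\bj^2=-1$ and $\bj i=-i\bj$.
In conformal coordinates $(t,s)$, a Legendrian immersion with $\cS=0$ is the
same as a solution of
\begin{equation}\label{eq:conformal}
F_s=e^{i\theta}\bj F_t,\qquad
\theta_{tt}+\theta_{ss}=-4\varphi|F_s|^2,\qquad
d\varphi=\ip{JF}{dF}
\end{equation}
with $F_s$ nowhere zero.

\subsection{The neck}

Let $\mathcal K$ be the space of $u\in\cC^6(D)$ with $\cL u=0$ and
$u(p^+)=u(p^-)$. For $u\in\mathcal K$, add to the normal variation $J\nabla u$ a
tangential field $Y$ so that the parametrization stays conformal to first order.
This is an inhomogeneous Cauchy--Riemann equation for $Y$. The Cauchy transform
gives a symmetric solution $Y\in\cC^5$ that is bounded and linear in $u$.

By symmetry, $\dot F(p^\pm)\in\C\times0$. The first vectors of the two frames
\eqref{eq:frames} span this plane. After adding constant multiples of
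$\partial_{\re w}$ to $Y$, we may therefore assume $\dot F(p^+)=\dot F(p^-)$.
Then $u(p^+)=u(p^-)$ gives $\dot\varphi(p^+)=\dot\varphi(p^-)$. The triples
\[
(F_u^\pm,\varphi_u^\pm,\theta_u^\pm)
=(F^\pm+\dot F,\ \varphi^\pm+\dot\varphi,\ \theta^\pm+\dot\theta)
\in\cC^5\times\cC^5\times\cC^4
\]
solve \eqref{eq:conformal} on $D^\pm$ up to errors $O(\|u\|^2)$. We write
$(P,\varphi_*)$ for the common value of $(F_u^\pm,\varphi_u^\pm)$ at $p^\pm$.

Let $C_T=[-T,T]\times\Sph^1$, with coordinates $(t,s)$. We map it to $D^\pm$ by
$w=e^{\pm(t+is)-T}$. Put $\varrho=e^{|t|-T}$. Let $\cC^k_d$ be the space
$\cC^k(C_T)$ with the norm $\sup\varrho^{-d}\|\cdot\|_{\cC^k}$, the supremum being
over strips of unit length. Let $\ell(t)$ be the affine function with
$\ell(\pm T)=\theta_u^\pm(p^\pm)$, and let $\kappa_u=O(1/T)$ be its slope. We
impose the symmetry $F(t,-s)=\rho F(t,s)$, with $\theta$ and $\varphi$ even in
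$s$.

\begin{lemma}\label{lem:neck}
Fix $\delta$ sufficiently small. For $T$ large and $u$ in a small ball of
$\mathcal K$ independent of $T$, there is a symmetric Legendrian immersion
$(F,\varphi)$ of $C_T$ with $\cS=0$ and the following properties.
\begin{enumerate}
\item On $\pm t\geq0$, the triple
\[
\bigl(F-F_u^\pm,\ \varphi-\varphi_u^\pm,\
\theta-\theta_u^\pm\mp\kappa_u\log\varrho\bigr)
\]
is $O(T^{-1}+\|u\|^2)$ in $\cC^5_{1/2}\times\cC^5_{1/2}\times\cC^4_{1/2}$. It is
smooth in $u$, with second derivative bounded independently of $T$.
\item The point $F(0,0)$ has only one preimage in $C_T$. The norm of the second
fundamental form there tends to infinity with $T$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:neck}]
\proofpart{i}
We look for a solution of the form
\[
F=P+\delta e^{i\ell/2}\Psi,\qquad\theta=\ell+\delta\vartheta,\qquad
\varphi=\varphi_*+\ip{JP}{F-P}+\int\ip{J(F-P)}{dF}.
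\]
The integral runs from $(0,0)$ along $s=0$ and then along a circle. Its period
around each circle vanishes by symmetry. The first two equations of
\eqref{eq:conformal} become
\begin{equation}\label{eq:neck}
\Psi_t+\bj\Psi_s=-\tfrac i2\kappa_u\Psi+(1-e^{i\delta\vartheta})\bj\Psi_s,\qquad
\vartheta_{tt}+\vartheta_{ss}=-4\delta\varphi|\Psi_s|^2 .
\end{equation}
The first of them makes $\ip{JF}{dF}$ closed, so the third equation of
\eqref{eq:conformal} then holds as well.

The left side of \eqref{eq:neck} has a right inverse
$\cC^4_{1/2}\times\cC^2_{1/2}\to\cC^5_{1/2}\times\cC^4_{1/2}$ bounded
independently of $T$. To construct it, extend the source by a fixed extension
operator across the two ends. Integrate its mean over circles from $t=0$, once
for $\Psi$ and twice for $\vartheta$. Convolve the remaining modes with the
fundamental solution, which decays like $e^{-|t-t'|}$. Both operations preserve
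the weight $\varrho^{1/2}$, and Schauder estimates complete the bound. On bounded
sets, the right side of \eqref{eq:neck} has Lipschitz constant
$O(\delta+T^{-1})$.

As an approximate solution we take
\[
\Psi_0=\delta^{-1}\sum_\pm e^{-i\ell(\pm T)/2}(F_u^\pm-P),\qquad
\vartheta_0=\delta^{-1}\sum_\pm\bigl(\theta_u^\pm-\ell(\pm T)\bigr).
\]
The summands are $O(e^{\pm t-T})$, uniformly in $\delta$ when $\|u\|$ is small in
terms of $\delta$. The error in \eqref{eq:neck} has four sources. The errors on
the discs are $O(\|u\|^2\varrho)$. The term $\kappa_u\Psi_0$ is $O(\varrho/T)$.
The terms involving the summand from the opposite end are $O(e^{-T})$. Finally,
in the formula for $\varphi$ the phase $\ell(\pm T)$ is replaced by $\ell(t)$,
and
\[
|\ell(t)-\ell(\pm T)|\,\varrho\leq CT^{-1}\varrho^{1/2}
\qquad\text{for }\pm t\geq0 .
\]
For fixed $\delta$, the total error is thus $O(T^{-1}+\|u\|^2)$ in the weighted
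norms. The contraction principle gives a solution within this distance of
$(\Psi_0,\vartheta_0)$. This yields the estimates for $F$ and $\theta$. The
estimate for $\varphi$ follows from its definition and from
$d\varphi=\ip{JF}{dF}$. All the maps involved are smooth, with derivatives
bounded independently of $T$, so the same holds for the fixed point.

\proofpart{ii}
We improve the weight from $1/2$ to $1$, which will also show that $F$ is an
immersion. The constants in this part are independent of $\delta$. Put
$\mathcal A=-\bj\partial_s-\frac i2\kappa_u$. Since $i$ and $\bj$ anticommute,
$\mathcal A^2=-\partial_s^2-\kappa_u^2/4$. On the Fourier mode $n\geq1$, the
operator $\mathcal A$ therefore has eigenvalues $\pm\lambda_n$, where
$\lambda_n=(n^2-\kappa_u^2/4)^{1/2}$, and uniformly bounded spectral projections
$\Pi_\pm=\frac12(1\pm\mathcal A/\lambda_n)$. Moreover,
$e^{-\lambda_nt}\leq Ce^{-t}$ for $0\leq t\leq2T$.

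Suppose that $E$ has mean zero on the circle $t=0$. Integrate $\Pi_\pm E$ from
$t=\pm T$, and the mean of $E$ from $t=0$. Since
$e^{-|t-t'|}\varrho(t')\leq\varrho(t)$ and $\int\varrho^{1/2}dt\leq4$, we obtain
a weighted $L^2$ bound on each circle. Schauder estimates then give
\begin{equation}\label{eq:sharp}
\|E\|_{\cC^5_1}\leq C\bigl(\|E_t-\mathcal AE\|_{\cC^4_{3/2}}
+\|E\|_{\cC^5(\{|t|\geq T-1\})}\bigr).
\end{equation}

Let $\tilde\Psi=\Psi-e^{-i\kappa_ut/2}\bar\Psi$, where $\bar\Psi=O(e^{-T/2})$ is
the mean of $\Psi$ on $t=0$. Then $F-\delta e^{i\ell/2}\tilde\Psi$ is constant,
and \eqref{eq:neck} gives
\[
\|\tilde\Psi_t-\mathcal A\tilde\Psi\|_{\cC^4_{3/2}}
\leq C\delta\|\tilde\Psi\|_{\cC^5_1}.
\]
Consider the model
\[
\Psi_*=e^{t-T}e^{s\bj}v^++e^{-t-T}e^{-s\bj}v^- .
\]
It differs by $O(1/T)$ in $\cC^5_1$ from the solution
\[
\Psi_h=e^{\lambda_1(t-T)}\Pi_+(e^{s\bj}v^+)
+e^{-\lambda_1(t+T)}\Pi_-(e^{-s\bj}v^-)
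\]
of $\partial_t\Psi_h=\mathcal A\Psi_h$. By (i) and Taylor expansion at $p^\pm$,
it differs from $\tilde\Psi$ by $O(\delta)$ on the end strips. Applying
\eqref{eq:sharp} to $\tilde\Psi-\Psi_h$, we conclude that
\[
\|\tilde\Psi-\Psi_*\|_{\cC^5_1}\leq C\delta .
\]

The vectors $v^+,\bj v^+,v^-,\bj v^-$ form a real basis of $\C^2$. Hence
$|\Psi_*|$ and $|\partial_s\Psi_*|$ are comparable to $\varrho$, and the same
holds for $\tilde\Psi$ when $\delta$ is small. So $F$ is an immersion, and all
preimages of $F(0,0)$ lie in a region $|t|\leq C$. On that region, a translate of
$\delta^{-1}e^Te^{-i\ell(0)/2}F$ is $C^2$-close to $e^T\Psi_*$. The latter is an
embedding onto the conic $w_1w_2=1$ in $\bj$-linear coordinates, which has no
flat points. This proves (ii).
\end{proof}

\subsection{Surfaces of negative Euler characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}\textup{(ii)}]
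Fix $N$, and let $q$ and $b=b_q$ be as in Lemma~\ref{lem:long}. Fix $\delta$ as
in Lemma~\ref{lem:neck}, small compared with $1/N$ and $\sin\sigma_{b_0}$. We
also require that $\cL$ be coercive on $H^2_0(\{|w|<2\})$, which holds for small
$\delta$ by \eqref{eq:L} and Poincar\'e's inequality.

Let $\eta>0$ be small and let $k=k_q$ be integers with $k/q\to1/4$. Both are
chosen in Step~4. Our two continuous parameters are
\begin{equation}\label{eq:rectangle}
\kappa=\frac\Theta{2T}\in\Bigl[\frac\eta q,\frac{3\eta}q\Bigr],\qquad
\gamma\in[-1,2].
\end{equation}
For each $(\kappa,\gamma)$, we join the upper half of $\Lambda^-$ to the cylinder
$[0,\pi q]\times\Sph^1$ at $(\sigma_b+2\pi k,0)$. We then choose the parameters
so that the result closes up under reflections.

The unknowns are $u\in\mathcal K$ and $a\in\R$, in a ball $\|u\|+|a|\leq L/T$
with $L$ fixed. Call a map on this ball \emph{negligible} if its value at $0$ is
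$O(1/T)$ and its Lipschitz constant tends to zero as $T\to\infty$.

\step{Step 1: the source produced by the neck}
On the two annuli $e^{-4}\leq|w|\leq1$, write the neck in the charts
\eqref{eq:chart} of $\Lambda^\pm$ as $\mathcal W(\xi_0,\xi_1,\xi_2)$. By
Lemma~\ref{lem:neck}(i),
\[
(\xi_0,\xi_1,\xi_2)-(\mathrm{id}+Y,\,du,\,u)=O(T^{-1}+\|u\|^2)
\quad\text{in }\cC^5,
\]
with bounded second derivative in $u$. Taylor's formula with increment
$T^{-1/2}$ shows that the first derivative is $O(T^{-1/2})$ on our ball. So this
difference is negligible.

These parts of the neck are the graphs of $v=\xi_2\circ\xi_0^{-1}$, and
$dv=\xi_1\circ\xi_0^{-1}$. Hence $\|v\|_{\cC^6}=O(T^{-1}+\|u\|)$, and $v-u$ is
negligible in $C^0$ on $e^{-3}\leq|w|\leq1/2$. For two data $u_1,u_2$, the
function $d=(v_1-v_2)-(u_1-u_2)$ solves
\[
\tilde\cL d=(\cL-\tilde\cL)(u_1-u_2),
\]
where $\tilde\cL$ is the linearization of $\cS$ averaged between $v_1$ and $v_2$.
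The coefficients of $\tilde\cL-\cL$ tend to zero in $\cC^2$. By interior Schauder
estimates, $v-u$ is negligible in $\cC^6$ on $e^{-2}\leq|w|\leq e^{-1}$.

Let $\chi_1$ be a radial cutoff equal to $1$ on $|w|\leq e^{-2}$ and supported in
$|w|<e^{-1}$. Put
\[
\hat v=u+(1-\chi_1)(v-u),\qquad r^\pm=\cS\bigl((\Lambda^\pm)^{\hat v}\bigr).
\]
The functions $r^\pm$ are supported in $|w|<e^{-1}$. They are negligible in
$\cC^2$, because $\cL u=0$. In particular, for large $T$ we have
$\|r^\pm\|\leq C\kappa$, with $C$ independent of $L$ and $\eta$.

\step{Step 2: the outer solutions and matching}
Translate $D^+$ and $r^+$ by $2\pi k$ in $\sigma$. They then lie in the second
half of $Z_{2k}$, where $\Lambda_{b,A}$ is the image of $\Lambda^+$ under
\[
\mathcal U=e^{i(2k\omega+A_{2k+1})}.
\]
Extend $r^+$ to be odd and $2\pi q$-periodic. For small $\eta$,
Lemma~\ref{lem:long} gives a solution $(f^+,A)$ of
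$\cS(\Lambda_{b,A}^{f^+})=r^+$, and this solution is negligible.

On the upper hemisphere, let $\chi_2(x)$ be a cutoff equal to $1$ near the
equator and to $0$ near $D^-$. By Lemma~\ref{lem:whitney} and the implicit
function theorem, there is an odd function $f^-$ with
\[
\cS\bigl((\Phi_{a\chi_2x}\circ\Lambda^-)^{f^-}\bigr)=r^-
\]
on the upper hemisphere. Since $\cL x=0$, the difference $f^--a(1-\chi_2)x$ is
negligible.

Write $f=f^\pm$ near $D^\pm$, and let $x^-$ equal $x$ near $D^-$ and $0$ near
$D^+$. The sources vanish near $\partial D$. There, interior estimates as in
Step~1 show that $f-ax^-$ is negligible in every $\cC^l$. Taking components in the
coordinate $w$, define on each of the two discs
\[
\mathcal G(u,a)=\bigl((\xi_1-df\circ\xi_0)|_{|w|=1},\
(\xi_2-f\circ\xi_0)|_{w=1}\bigr)\in\cC^5\times\R .
\]
Up to a negligible map, $\mathcal G(u,a)$ equals $\mathcal B(u-ax^-)$, where
$\mathcal B\tilde u=(d\tilde u|_{|w|=1},\tilde u|_{w=1})$.

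This linear map is an isomorphism onto the symmetric data. Indeed,
$(u,a)\mapsto u-ax^-$ is an isomorphism onto the symmetric solutions of
$\cL\tilde u=0$ in $\cC^6(D)$, because $x(p^-)\neq0$. The tangential part of a
symmetric covector field along the circle has zero period. So the symmetric data
are just Dirichlet data for $\cL$, and the Dirichlet problem is uniquely solvable
by coercivity and Schauder theory. Fixing $L$ large, we obtain a unique zero of
$\mathcal G$ in the ball for all large $q$.

At this zero, $\hat v-f$ vanishes to first order on the curves
$\xi_0(\partial D^\pm)$. Inside them, $\hat v$ and $f$ solve the same equation
$\cS=r^\pm$. Their difference thus solves a linear equation whose coefficients
are $C^2$-close to those of $\cL$, and coercivity gives $\hat v=f$. In
particular, the neck agrees with the outer solutions on $e^{-1}\leq|w|\leq1/2$.

Apply $\mathcal U$ to the neck and the hemisphere. Then replace the two discs
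$|w|<e^{-1}$ by the corresponding part of the neck. We obtain a Legendrian
immersion of a pair of pants $\Sigma$ with $\cS=0$. It is smooth by elliptic
regularity. It continues smoothly across the circles $\sigma=0$ and $\sigma=\pi q$
and across the equator by the reflections
\begin{equation}\label{eq:reflections}
R,\qquad e^{2\pi i/N}R,\qquad e^{2i\phi}R,\qquad\text{where}\quad
\phi=2k\omega+\phi_b+a+A_{2k+1}+(0,\gamma)\in\R^2 .
\end{equation}

For fixed $q$, the vector $\phi$ is continuous in $(\kappa,\gamma)$. To see this,
note that each step above produces the unique fixed point of a contraction, in
the interior of a ball in a H\"older space. Along a convergent sequence of
parameters, these fixed points subconverge with a smaller H\"older exponent. The
fixed point equations pass to the limit, and uniqueness identifies the limit.

\step{Step 3: the force}
We claim that, uniformly on \eqref{eq:rectangle} as $q\to\infty$,
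\begin{equation}\label{eq:force}
\int r^+\psi\,d\sigma\,d\tau=\frac\pi2\,\kappa\,\psi(p^+)+o(\kappa).
\end{equation}
Since $r^+$ is negligible, we may take $u=0$. Divide the triple in
Lemma~\ref{lem:neck}(i) by $\kappa$. Along any sequence of parameters with
$q\to\infty$, it subconverges on $D^+\setminus\{p^+\}$ to a solution
$(\dot F,\dot\varphi,\dot\theta)$ of the linearization of \eqref{eq:conformal},
after $\log|w|$ is added to the last entry. Thus $\dot F$, $\dot\varphi$ and
$\dot\theta-\log|w|$ are $O(|w|^{1/2})$, with the corresponding bounds on
derivatives.

The potential $\Gamma$ of this variation is the limit of $v/\kappa$, and
$\cL\Gamma=0$ away from $p^+$. From $J\nabla\Gamma=\dot F^\perp$ and
$\Delta\Gamma=\dot\theta-d\theta^+(\dot F^\top)$, we get
\[
|\Gamma|+|\nabla\Gamma|+\bigl|\Delta\Gamma-\log|w|\bigr|
+|w|\,\bigl|\nabla(\Delta\Gamma-\log|w|)\bigr|=O(|w|^{1/2}).
\]
Now $r^+/\kappa\to\cL((1-\chi_1)\Gamma)=-\cL(\chi_1\Gamma)$ away from $p^+$.
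Apply Green's formula outside a small circle about $p^+$. Since $\cL^*\psi=0$ and
$\cL-\frac14\Delta^2$ has order two, only one boundary term survives:
\[
\frac1\kappa\int r^+\psi\,d\sigma\,d\tau\longrightarrow
\lim_{\varepsilon\to0}\frac14\oint_{|w|=\varepsilon}\psi\,\partial_n\Delta\Gamma
=\frac\pi2\,\psi(p^+).
\]
Here the normal points away from $p^+$. This proves \eqref{eq:force}.

\step{Step 4: closing the surface}
Let $c_*=-\frac\pi{16}\psi(p^+)$, evaluated at $b_0$. It is nonzero by
Proposition~\ref{prop:floquet}(ii). Since $\omega(b_0)/\pi$ is irrational and
$q(b_q-b_0)\to0$, we can choose $k$ with $|k-q/4|\leq\sqrt q$ and
\[
2k\omega(b)+\phi_b\to-2c_*\eta\pmod{2\pi}.
\]
We have $k(q-2k)/q^2\to1/8$, $|A_{2k+1}|\leq C\eta$ and $a\to0$. So
\eqref{eq:response} and \eqref{eq:force} give, after subtracting a fixed multiple
of $2\pi$,
\[
\phi^1=c_*(q\kappa-2\eta)+O(\eta^2)+o(1),\qquad
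\phi^2=\gamma+O(\eta)+o(1).
\]
Fix $\eta$ small and let $q$ be large. Then $\phi^1$ has opposite signs on the
sides $q\kappa=\eta$ and $q\kappa=3\eta$ of the rectangle \eqref{eq:rectangle}.
Also $\phi^2<0$ for $\gamma=-1$ and $\phi^2>\pi/2$ for $\gamma=2$. By the
Poincar\'e--Miranda theorem, $\phi$ attains both $(0,0)$ and $(0,\pi/2)$. The
third reflection in \eqref{eq:reflections} is then $R$ or $\rho R$, respectively.

The first two reflections generate a dihedral group of order $2N$. Take one copy
$\mathsf g\Sigma$ for each element $\mathsf g$. Glue it to $\mathsf gR\Sigma$
along $\sigma=0$ and along the equator, and to $\mathsf ge^{2\pi i/N}R\Sigma$
along $\sigma=\pi q$. The result is a closed connected surface with $\chi=-2N$,
which is a self-shrinker by Lemma~\ref{lem:criterion}. Its area tends to infinity
with $q$.

If $\phi=(0,0)$, all gluing maps are the identity of the corresponding boundary
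circle. Orienting $\mathsf g\Sigma$ according to the parity of $\mathsf g$ then
orients the surface. If $\phi=(0,\pi/2)$, the copies $\Sigma$ and $R\Sigma$ are
glued by the identity along $\sigma=0$ and by $\tau\mapsto-\tau$ along the
equator. The surface is then nonorientable.

Finally, suppose that the immersion factors through a covering. The points in a
fibre have the same Legendrian image and the same curvature. The curvature is
uniformly bounded outside the $2N$ necks. The necks have disjoint Legendrian
images, since they lie within $O(\delta)$ of the $2N$ distinct points of a
dihedral orbit. By Lemma~\ref{lem:neck}(ii), the fibre through the point $(0,0)$
of a neck is therefore a single point when $q$ is large. So the immersion is
primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A Lagrangian immersion trivializes $TM\oplus TM$, so $w_1(M)^2=0$. On a closed
surface, $w_1^2=w_2$ is the reduction of $\chi(M)$ modulo $2$. Hence $\chi(M)$ is
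even.

Conversely, Theorems~\ref{thm:spheres} and \ref{thm:surfaces} cover every closed
connected surface with even Euler characteristic. It remains to check that
congruent closed self-shrinkers with $c=4$ have the same volume. Suppose that $F$
and $F-P$ are closed self-shrinkers with constants $c$ and $c'$. Then
$(c-c')F+c'P$ is everywhere tangent. If $c\neq c'$, this fails at a point where
the length of this vector is largest. If $c=c'$ and $P\neq0$, it fails at a
maximum of $\ip FP$. A dilation by $\lambda$ multiplies the constant by
$\lambda^{-4}$. So a congruence between two of our examples involves neither a
translation nor a dilation, and it preserves volume. The volumes in each sequence
are unbounded, which gives infinitely many congruence classes.
\end{proof}

\end{document}
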